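\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\title{Euclidean designs with real weights nearly attain the Fisher bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\cal X}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
A Euclidean $t$-design on $p$ concentric spheres in $\R^n$ has at least $N(n,p,t)$ points. This Fisher-type bound remains valid when individual weights may be negative. We prove that in this generality it is asymptotically sharp, with constant 1, for every strength.

For all $n$ and $k$ we give an explicit spherical $(2k+1)$-design with real weights whose size is at most $(1+k/n)^2$ times the bound. It follows that the Waring rank of $(y_1^2+\cdots+y_n^2)^k$ is $(1+o(1))\binom{n+k-1}{k}$ whenever $k=o(n)$. It also follows that M\"oller's bound is asymptotically sharp in every fixed odd degree for all symmetric product measures.

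We then examine the cost of positive weights. When $t/n\to\infty$ and $\log t=o(n)$, positive designs are exponentially larger than designs with real weights. When $t$ is fixed, the Fisher order $n^{\lfloor t/2\rfloor}$ is attained with negative weights that total only $O(1/n)$. For $t\ge 8$, thinned orbits of the hyperoctahedral group cannot attain that order with positive weights. The order of the smallest positive design of fixed strength is not determined here.
\end{abstract}

\section{Introduction}

We begin with notation and background. Throughout, $n\ge2$ and $t\geq 2$, and we put
$$k=\lfloor t/2\rfloor,\qquad d(s)=\binom{n+s-1}{s},\qquad
\delta_t=\begin{cases}1&\text{if $t$ is even,}\\2&\text{if $t$ is odd.}\end{cases}$$
Thus $d(s)$ is the dimension of the space $\mathrm{Hom}_s$ of forms of degree $s$ on $\R^n$; we set $d(s)=0$ for $s<0$.

A \emph{weighted set} is a finite set $\X\subset\R^n$ together with a function $w:\X\to\R\setminus\{0\}$. It is \emph{antipodal} if $\X=-\X$ and $w(-x)=w(x)$. Its \emph{norm spectrum} $R$ is the set of norms of its points, and $W_r$ is the total weight of the points of norm $r$. We write $\overline f_r$ for the average of $f$ over the sphere of radius $r$ about the origin.

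\begin{defin}\label{def}
A weighted set in $\R^n\setminus\{0\}$ is a \textup{\textbf{signed Euclidean $t$-design}} if $W_r>0$ for all $r\in R$ and
$$\sum_{x\in\X}w(x)f(x)=\sum_{r\in R}W_r\overline f_r$$
for all polynomials $f$ of degree at most $t$. The design is \textup{\textbf{positive}} if $w>0$, and \textup{\textbf{spherical}} if $R=\{1\}$ and $W_1=1$.
\end{defin}

Positive designs are the Euclidean designs of Neumaier and Seidel \cite{NS}. Their basic lower bound is due to Delsarte and Seidel \cite{DS} and, for odd $t$, to M\"oller \cite{Mo}. Its proof does not use the signs of individual weights.

\begin{prop}\label{fisher}
A signed Euclidean $t$-design on $p$ spheres has at least
$$N(n,p,t)=\sum_{j=1}^{p}\Big[d\big(\lfloor t/2\rfloor+2-2j\big)+d\big(\lfloor (t-1)/2\rfloor+2-2j\big)\Big]$$
points.
\end{prop}

For fixed $t$ we have $N(n,p,t)=\delta_t\,n^k/k!+O(n^{k-1})$. Positive designs that meet the bound are called \emph{tight}, and they are rare. Tight spherical designs with $n\ge3$ and equal weights have $t\le5$, $t=7$ or $t=11$ \cite{BD}; see \cite{GN} for recent results just above the bound. Bajnok \cite{Baj} found tight Euclidean designs in dimensions 3 and 4 among unions of orbits of the hyperoctahedral group, and asked for the remaining ones. Behind such results lies the question of how close to $N(n,p,t)$ a design can come.

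With positive weights the order $n^k$ is attained for $t\le5$ \cite{Ku,ABPR}. For general fixed $t$, the published constructions have $O(n^{t-1})$ points \cite{Di,NoSa}, or $O(n^{t-2})$ points for odd $t$ \cite{Ku}.

With real weights the order $n^k$ is known for every fixed $t$ \cite{NR,Di,Fl}. However, the general constructions exceed the bound by a factor that grows at least exponentially with $t$; for example, the formulas in \cite{NR} have about $2^kn^k/k!$ nodes. Hinrichs and Novak \cite{HN}, using formulas of Mysovskikh \cite{My}, removed this factor for $t=5$ and $t=7$. As far as we know, the correct constant has remained undetermined for all larger $t$.

Our main result determines it, by a construction that works for all $n$ and $k$ at once. We identify $\R^n$ with the hyperplane
$$H=\{y\in\R^{n+1}\mid y_0+\cdots+y_n=0\}.$$
For a vector $\alpha=(\alpha_0,\dots,\alpha_n)$ of non-negative integers with $|\alpha|=\sum\alpha_i\le k$, let $v_\alpha$ be the orthogonal projection of $\alpha$ to $H$. Put
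$$c_\alpha=\frac{k!\,(-n-1)^{k-|\alpha|}}{(k-|\alpha|)!\,\alpha_0!\cdots\alpha_n!},
\qquad
D_k=n(n+2)\cdots(n+2k-2).$$
The $v_\alpha$ form a union of orbits of the Weyl group of type $A_n$.

\begin{thm}\label{main}
For each $\alpha$ with $v_\alpha\ne0$, give both points $\pm v_\alpha/\|v_\alpha\|$ the weight
$$\frac{c_\alpha\|v_\alpha\|^{2k}}{2\,k!\,D_k},$$
adding weights where points coincide. The result is an antipodal signed spherical $(2k+1)$-design. Its size is less than
$$2\binom{n+k+1}{k}\ \le\ \Big(1+\frac kn\Big)^2N(n,1,2k+1).$$
\end{thm}

The radii and the layer weights can be prescribed, and even strengths can be treated as well.

\begin{thm}\label{eucl}
Let $R$ be a set of $p$ positive numbers, and let $W_r>0$ be given for each $r\in R$. There is a signed Euclidean $t$-design $\X$ with these data and with the following property.
\begin{enumerate}
\item If $t$ is odd and $k\le n$, then $\X$ is antipodal and $|\X|\le(1+5pk/n)\,N(n,p,t)$.
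\item If $t$ is even, then $|\X|\le(1+C/n)\,N(n,p,t)$, where $C$ depends only on $t$ and $p$.
\end{enumerate}
\end{thm}

The \emph{Waring rank} of a form is the least number of powers of linear forms of which it is a linear combination. For powers of quadrics it was studied by Reznick \cite{Re} and Flavi \cite{Fl}.

\begin{cor}\label{waring}
Over $\R$ and over $\mathbb C$, the Waring rank of $(y_1^2+\cdots+y_n^2)^k$ lies between $\binom{n+k-1}{k}$ and $\binom{n+k+1}{k}$. In particular, it is $(1+o(1))\binom{n+k-1}{k}$ whenever $k=o(n)$.
\end{cor}

The next theorem extends the result of Hinrichs and Novak to every degree.

\begin{thm}\label{product}
Let $\mu$ be a product of $n$ probability measures on $\R$, each with infinite support and finite moments up to order $t$. If $t$ is odd, assume that each factor is symmetric about $0$. Then the least number of nodes in a cubature formula of degree $t$ for $\mu$ with real weights is
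$$\delta_t\frac{n^k}{k!}+O(n^{k-1}),$$
where the implied constant depends only on $t$. The nodes can be placed in any neighborhood of the centroid of $\mu$.
\end{thm}

We prove Theorems \ref{main}, \ref{eucl} and \ref{product} and Corollary \ref{waring} in Section 3.

Let us now turn to positivity. Write $P(n,t)$ and $S(n,t)$ for the least sizes of a positive and of a signed spherical $t$-design in $\R^n$. Combining Theorem \ref{main} with a lower bound of Yudin's type \cite{Yu} shows that these numbers can be exponentially far apart.

\begin{cor}\label{gap}
If $n\to\infty$ and $t$ is odd, with $t/n\to\infty$ and $\log t=o(n)$, then
$$P(n,t)\ge\big(4/e-o(1)\big)^n\,S(n,t).$$
\end{cor}

For fixed strength, on the other hand, very little negative weight is needed to reach the order of the bound.

\begin{thm}\label{almost}
Fix $t$, and let $n\to\infty$.
\begin{enumerate}
\item There is a signed spherical $t$-design with $O(n^k)$ points, all but $O(n^{k-1})$ of which are vertices of a cube and have the same positive weight. The absolute values of the other weights add up to $O(1/n)$.
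\item For every fixed integer $s\ge2$, there is a signed spherical $t$-design with $O(n^{k+s})$ points whose negative weights add up to $O(n^{-s})$ in absolute value.
\end{enumerate}
\end{thm}

The designs of Theorem \ref{almost} belong to the following class.

\begin{defin}
The \textup{\textbf{profile}} of a point $x$ is $(x_1^2,\dots,x_n^2)$. A signed spherical $t$-design is \textup{\textbf{balanced}} if, whenever $Y$ is the set of all its points with a given profile, we have
$$\sum_{x\in Y}w(x)\prod_{i\in I}x_i=0$$
for every set $I$ of coordinates with $1\le|I|\le2k$.
\end{defin}

The class contains every design that is invariant under the hyperoctahedral group. It also contains the designs obtained from these by replacing the sign changes with a binary orthogonal array of strength $2k$, as in Victoir's method \cite{Vi}. Within this class, removing the last $O(1/n)$ of negative weight costs a power of $n$.

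\begin{thm}\label{balanced}
Fix $t\ge8$. There is a constant $c>0$ such that, for all large $n$, every positive balanced spherical $t$-design has at least $c\,n^{k+\lfloor k/2\rfloor}$ points.
\end{thm}

We prove Corollary \ref{gap} and Theorems \ref{almost} and \ref{balanced} in Section 4. These results fall short of deciding whether $P(n,t)=O(n^k)$ for every fixed $t$, and they produce no new tight positive designs.

\section{Moment forms}

In this section we collect some elementary tools and prove Proposition \ref{fisher}.

We regard weighted sets as finitely supported signed measures, so they can be added and multiplied by scalars. The $j$-th \emph{moment form} of a measure $\xi$ is
$$M_j^\xi(y)=\int(x\cdot y)^j\,d\xi(x).$$
The $j$-th powers of linear forms span $\mathrm{Hom}_j$. Hence two measures agree on $\mathrm{Hom}_j$ exactly when their $j$-th moment forms are equal. For the normalized surface measure $\sigma$ on the unit sphere, the odd moment forms vanish and
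\begin{equation}\label{sphere}
M_{2k}^\sigma(y)=\frac{(2k-1)!!}{D_k}\,\|y\|^{2k}.
\end{equation}

\begin{lem}\label{top}
Let $\xi$ be a weighted set on the unit sphere with $M^\xi_{2k}=M^\sigma_{2k}$. If $M^\xi_{2k-1}=0$, then $\xi$ is a signed spherical $2k$-design. If $\xi$ is antipodal, then it is a signed spherical $(2k+1)$-design.
\end{lem}

\emph{Proof.} On the sphere, multiplication by a power of $\|x\|^2$ turns any form of degree at most $2k$ into a form of degree $2k$ or $2k-1$. An antipodal set annihilates all odd forms. \qed

An \emph{expansion} of a form $F$ of degree $j$ is an identity $F(y)=\sum_i b_i(u_i\cdot y)^j$ with real $b_i$ and unit vectors $u_i$. Its \emph{length} is the number of terms. A form $\sum_i a_iy_i^l$ is called \emph{diagonal}.

\begin{lem}\label{diag}
Let $t$ be fixed.
\begin{enumerate}
\item A monomial of degree at most $t$ has an expansion of length $O(1)$ with coefficients $O(1)$. Its vectors involve only the variables of the monomial.
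\item A product of $m$ diagonal forms in $n$ variables, of positive degrees with sum at most $t$, has an expansion of length $O(n^m)$.
\end{enumerate}
\end{lem}

\emph{Proof.} Up to renaming the variables, there are only finitely many monomials of degree at most $t$. Each is a combination of powers of linear forms in its own variables, which gives the first statement. The product in the second statement is a combination of at most $n^m$ monomials. \qed

\emph{Proof of Proposition \ref{fisher}.} Let $S$ be the union of the $p$ spheres. Suppose that a polynomial $f$ of degree at most $k$ vanishes on $\X$. Then $\sum W_r\overline{(f^2)}_r=0$, so $f$ vanishes on $S$. For even $t$, the polynomials of degree at most $k$ restrict to a space of dimension $N(n,p,t)$ on $S$ \cite{DS}, and we are done.

For odd $t$, let $U$ be the restriction to $S$ of $\mathrm{Hom}_k+\mathrm{Hom}_{k-2}+\cdots$. It has dimension $N(n,p,t)/2$ \cite{DS}. Choose a linear form $\ell$ with no zero on $\X$, and suppose that $f,g\in U$ satisfy $f+\ell g=0$ on $\X$. Since $\ell fg$ is odd and has degree at most $t$, we get
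$$\sum_{x}w(x)f(x)^2=-\sum_x w(x)\ell(x)f(x)g(x)=0.$$
Hence $f=0$ on $S$. Then $g$ vanishes on $\X$, and so $g=0$ on $S$. Therefore $|\X|\ge2\dim U$. \qed

\section{Designs supported by simplex lattices}

All the results of this section come from one identity. By Pizzetti's classical formula, the spherical average of a form $f$ of degree $2k$ is a multiple of $\Delta^kf$. We compute $\Delta^kf$ with the $k$-th power of the difference Laplacian whose stencil is a regular simplex together with its center. This stencil has $n+2$ points, whereas the usual hyperoctahedral stencil has $2n+1$.

\begin{prop}\label{identity}
For $y\in H$ we have
$$\sum_{|\alpha|\le k}c_\alpha(v_\alpha\cdot y)^j=
\begin{cases}0&\text{if }0\le j<2k,\\[2pt] k!\,(2k-1)!!\,\|y\|^{2k}&\text{if }j=2k.\end{cases}$$
\end{prop}

\emph{Proof.} Let $T(y)=e^{y_0}+\cdots+e^{y_n}-(n+1)$. On $H$ the constant and linear terms of $T$ vanish, so $T(y)=\frac12\|y\|^2+O(\|y\|^3)$. Therefore
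$$T(y)^k=2^{-k}\|y\|^{2k}+O(\|y\|^{2k+1}).$$
On the other hand, $\alpha\cdot y=v_\alpha\cdot y$ on $H$, so the multinomial theorem gives
$$T(y)^k=\sum_{|\alpha|\le k}c_\alpha e^{v_\alpha\cdot y}.$$
We compare the terms of degree $j$, using $(2k)!/2^k=k!\,(2k-1)!!$. \qed

For example, when $k=2$ the identity in degree 4 reduces to
$$3\|y\|^4=\sum_{i<j}(y_i+y_j)^4-(n-7)\sum_iy_i^4\qquad(y\in H).$$
The cases $k=2$ and $k=3$ are close to Mysovskikh's formulas \cite{My}. The general pattern resembles the formulas of Grundmann and M\"oller \cite{GM} for integration over a simplex.

\medskip
\emph{Proof of Theorem \ref{main}.} By Proposition \ref{identity}, the weighted set has moment form (\ref{sphere}) in degree $2k$. It is antipodal, so Lemma \ref{top} applies. There are $\binom{n+k+1}{k}$ vectors $\alpha$, and $\alpha=0$ is not used. Finally, $N(n,1,2k+1)=2d(k)$ and
$$\frac{\binom{n+k+1}{k}}{d(k)}=\frac{(n+k)(n+k+1)}{n(n+1)}\le\Big(1+\frac kn\Big)^2.$$
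This completes the proof. \qed

\emph{Proof of Corollary \ref{waring}.} The upper bound is Proposition \ref{identity} with $j=2k$.

For the standard lower bound, suppose that $(y_1^2+\cdots+y_n^2)^k=\sum_{i=1}^Nb_i(a_i\cdot y)^{2k}$ over $\mathbb C$. By (\ref{sphere}), the bilinear form $\sum b_if(a_i)g(a_i)$ on complex forms of degree $k$ is a non-zero multiple of $\int fg\,d\sigma$. The latter is non-degenerate, so $N\ge d(k)$. \qed

\emph{Proof of Theorem \ref{eucl}.} We first choose a signed spherical $t$-design $\xi$. For odd $t$ we take the one from Theorem \ref{main}.

For even $t$, let $\xi_0$ give the weight $c_\alpha\|v_\alpha\|^{2k}/(k!D_k)$ to each point $v_\alpha/\|v_\alpha\|$ with $v_\alpha\neq0$. Then $M_{2k}^{\xi_0}=M_{2k}^\sigma$. The form $M^{\xi_0}_{2k-1}$ is symmetric in $y_0,\dots,y_n$, so it is a polynomial in the power sums of these variables. The first power sum vanishes on $H$. Hence, on $H$, this form is a combination of $O(1)$ products, each of at most $k-1$ power sums. Applying Lemma \ref{diag} and projecting the resulting vectors to $H$, we obtain an expansion
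$$M^{\xi_0}_{2k-1}(y)=\sum_ib_i(u_i\cdot y)^{2k-1}\qquad(y\in H)$$
of length $O(n^{k-1})$.

Now add the weight $-b_i/2$ at $u_i$ and the weight $b_i/2$ at $-u_i$, for each $i$. This cancels the moment form of degree $2k-1$ and leaves the one of degree $2k$ unchanged. By Lemma \ref{top}, the result $\xi$ is a signed spherical $2k$-design. It has at most $n^k/k!+O(n^{k-1})$ points.

Next, let $\xi'$ be an antipodal signed spherical $(2k-1)$-design with at most $2\binom{n+k}{k-1}$ points. It exists by Theorem \ref{main}; for $k=1$ we take two antipodal points. For either parity of $t$,
$$M_j^{\xi-\xi'}=0\qquad(0\le j\le t,\ j\ne2k).$$
Write $\eta^{(r)}$ for a weighted set $\eta$ dilated by the factor $r$. Fix $\rho\in R$, and put
$$\zeta=\sum_{r\in R}W_r\,\xi'^{(r)}+\gamma\,(\xi-\xi')^{(\rho)},\qquad \gamma=\rho^{-2k}\sum_{r\in R}W_rr^{2k}.$$
Since $\xi-\xi'$ has total weight zero, the layer of $\zeta$ of radius $r$ has total weight $W_r$. Moreover,
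$$M^\zeta_j=\sum_{r\in R}W_rr^jM^\sigma_j\qquad(0\le j\le t).$$
For $j\ne2k$ this holds because the second term of $\zeta$ contributes nothing. For $j=2k$ it holds by the choice of $\gamma$. Thus $\zeta$ is a design with the prescribed data.

The size of $\zeta$ is at most the size of $\xi$ plus $2p\binom{n+k}{k-1}$. For even $t$ this proves the second statement. For odd $t$ and $k\le n$, the size divided by $2d(k)$ is at most
$$\Big(1+\frac kn\Big)^2+\frac{pk(n+k)}{n(n+1)}\le1+\frac{5pk}{n}.$$
Since $N(n,p,t)\ge2d(k)$, this proves the first statement. \qed

\emph{Proof of Theorem \ref{product}.} The argument for Proposition \ref{fisher}, applied to the space $\mathrm{Hom}_k$, shows that at least $\delta_td(k)$ nodes are needed. A node at the origin causes no difficulty, because every form of degree $k$ vanishes there.

For the upper bound, we translate and rescale so that each coordinate has mean 0 and variance 1. Let $\kappa_{l,i}$ be the $l$-th cumulant of the $i$-th coordinate, and put $K_l(y)=\sum_i\kappa_{l,i}y_i^l$. By independence and the moment--cumulant formula,
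$$M_j^\mu=\sum_{\pi}\prod_{B\in\pi}K_{|B|},$$
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. Here $K_1=0$ and $K_2=\|y\|^2$. For $j\le2k$, every non-zero term therefore has at most $k-1$ factors, except for the perfect matchings when $j=2k$. These matchings contribute $(2k-1)!!\,\|y\|^{2k}$.

Fix a small $\lambda>0$, and let $\tau$ give the weight $c_\alpha/(k!\lambda^{2k})$ to the point $\lambda v_\alpha$. If $t$ is odd, replace $\tau$ by the average of $\tau$ and its reflection in the origin. Then $\tau$ has at most $\delta_t\binom{n+k+1}{k}$ points. By Proposition \ref{identity}, its only non-zero moment form of degree at most $t$ is $(2k-1)!!\,\|y\|^{2k}$. By Lemma \ref{diag}, each difference $M_j^\mu-M_j^\tau$ with $j\le t$ has an expansion of length $O(n^{k-1})$. For $j=2k+1$ the difference is zero.

It remains to account for each term $b(u\cdot y)^j$ of these expansions. Choose distinct small numbers $\lambda_0,\dots,\lambda_t$. By Vandermonde's determinant, there are $\beta_0,\dots,\beta_t$ such that $\sum_m\beta_m\lambda_m^i$ equals 1 for $i=j$ and 0 for the other $i\in\{0,\dots,t\}$. Place the weight $b\beta_m$ at $\lambda_mu$ for each $m$. These nodes contribute the given term to the moment form of degree $j$, and nothing in the other degrees up to $t$. Adding all such nodes to $\tau$ gives the required formula. \qed

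\section{The cost of positive weights}

We first compare Theorem \ref{main} with a lower bound for positive designs. The lower bound is a weak form of Yudin's \cite{Yu}, and we include the short argument.

\medskip
\emph{Proof of Corollary \ref{gap}.} Let $z$ be the first positive zero of the Bessel function $J_{(n-3)/2}$, so that $z\sim n/2$. Put $\theta=z/t$. By Cheng's comparison theorem \cite{Ch}, the first Dirichlet eigenvalue of a spherical cap of radius $\theta$ is at most that of a Euclidean ball of the same dimension and radius, which is $t^2$.

Let $\varphi_x\ge0$ be the first eigenfunction of the cap centered at $x$, extended by zero and normalized independently of $x$. Then $-\Delta\varphi_x\le t^2\varphi_x$ in the sense of distributions. For a positive spherical $t$-design $(\X,w)$, put $g=\sum w(x)\varphi_x$. Since $g\ge0$, we obtain
$$\int\|\nabla g\|^2\,d\sigma\le t^2\int g^2\,d\sigma.$$
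By the Funk--Hecke formula, $g$ has no harmonic components of degrees $1,\dots,t$. Hence
$$\int\|\nabla g\|^2\,d\sigma\ge(t+1)^2\Big(\int g^2\,d\sigma-\Big(\int g\,d\sigma\Big)^2\Big).$$
Each cap has measure at most $\theta^{n-1}$, so the Cauchy--Schwarz inequality gives
$$\Big(\int g\,d\sigma\Big)^2\le|\X|\,\theta^{n-1}\int g^2\,d\sigma.$$
Together, these three inequalities give $|\X|\,\theta^{n-1}\ge1-t^2/(t+1)^2\ge1/(t+1)$. Therefore
$$P(n,t)\ge\frac1{t+1}\Big((2-o(1))\frac tn\Big)^{n-1}.$$
On the other hand, Theorem \ref{main} and $t/n\to\infty$ give
$$S(n,t)\le2\binom{n+k+1}{n+1}\le2\Big(\Big(\frac e2+o(1)\Big)\frac tn\Big)^{n+1}.$$
The claim follows, since $t^3=e^{o(n)}$. \qed

For Theorem \ref{almost} we start, as Victoir \cite{Vi} and Kuperberg \cite{Ku} do, from a dual BCH code. There is a set ${\cal C}\subseteq\{\pm1\}^n$ with ${\cal C}=-{\cal C}$ and $|{\cal C}|\le2(2n)^k$ on which every product of between 1 and $2k$ distinct coordinates has average zero \cite{MS}. Below, $\alpha$ ranges over vectors of $n$ non-negative integers with $|\alpha|=k$, and $\binom{2k}{2\alpha}$ is a multinomial coefficient. In this notation, (\ref{sphere}) reads
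\begin{equation}\label{gauss}
D_k\,M_{2k}^\sigma(y)=\sum_{\alpha}\binom{2k}{2\alpha}\prod_i(2\alpha_i-1)!!\;y^{2\alpha},
\end{equation}
where $(-1)!!=1$.

\begin{lem}\label{repair}
Let $\xi$ be an antipodal weighted set on the unit sphere. Suppose that $D_k(M^\sigma_{2k}-M^\xi_{2k})$ is a combination of $m$ monomials $y^{2\alpha}$ with coefficients $O(1)$. Then there is a weighted set $\nu$ such that $\xi+\nu$ is a signed spherical $(2k+1)$-design. The set $\nu$ is invariant under sign changes, has $O(m)$ points, and has total absolute weight $O(m/n^k)$.
\end{lem}

\emph{Proof.} Expand each monomial by Lemma \ref{diag}. Average this expansion over the at most $2^k$ sign changes of the variables of the monomial, which leave the monomial fixed. Divide the coefficients by $D_k\ge n^k$, use them as weights, and apply Lemma \ref{top}. \qed

\emph{Proof of Theorem \ref{almost}.} For the first statement, let $\xi$ give the weight $n^k/(D_k|{\cal C}|)$ to each point $\varepsilon/\sqrt n$ with $\varepsilon\in{\cal C}$. Then
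$$D_kM_{2k}^\xi=\sum_\alpha\binom{2k}{2\alpha}y^{2\alpha}.$$
This differs from (\ref{gauss}) only at those $\alpha$ that have an entry greater than 1. There are $O(n^{k-1})$ of them, so Lemma \ref{repair} applies with $m=O(n^{k-1})$.

For the second statement we use the theorem of Seymour and Zaslavsky \cite{SZ}. It states that, for a probability measure of full support on an interval and finitely many continuous integrable functions, equal-weight quadratures exist in every sufficiently large size. We apply it to the absolute value of a standard normal variable. This gives a prime $q$, depending only on $k$, and positive numbers $b_u$ $(u\in\mathbb F_q)$ with
$$\frac1q\sum_ub_u^{2j}=(2j-1)!!\qquad(1\le j\le k).$$

Choose $h$ with $n^s\le q^h<qn^s$, and choose $a_1,\dots,a_n\in\mathbb F_q^h$ independently and uniformly at random. Call $\alpha$ \emph{bad} if the vectors $a_i$ with $\alpha_i>0$ are linearly dependent. Each $\alpha$ is bad with probability at most $q^{k-h}$. We can therefore fix a choice for which $O(n^{k-s})$ of the $\alpha$ are bad.

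For each $\varepsilon\in{\cal C}$ and $z\in\mathbb F_q^h$, let $x$ be the point with coordinates $x_i=\varepsilon_i\,b_{a_i\cdot z}$. Let $\xi$ give the positive weight $\|x\|^{2k}/(D_k|{\cal C}|q^h)$ to $x/\|x\|$. Then $\xi$ has $O(n^{k+s})$ points, and
$$D_kM^\xi_{2k}=\sum_\alpha\binom{2k}{2\alpha}\Big(q^{-h}\sum_z\prod_ib_{a_i\cdot z}^{2\alpha_i}\Big)y^{2\alpha}.$$
All coefficients here are $O(1)$. If $\alpha$ is not bad, the values $a_i\cdot z$ with $\alpha_i>0$ are independent and uniform, so the coefficient of $y^{2\alpha}$ agrees with the one in (\ref{gauss}). Lemma \ref{repair} now applies with $m=O(n^{k-s})$. \qed

Both designs are balanced. Indeed, each is a sum of coordinatewise rescaled copies of ${\cal C}$ and of orbits under sign changes, each with constant weight.

\medskip
\emph{Proof of Theorem \ref{balanced}.} We show that the design has many profiles, and that each of them is shared by many points.

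For $F(x)=n\sum x_i^4$ we have
$$\int F\,d\sigma=\frac{3n}{n+2},\qquad \int F^2\,d\sigma=\frac{n^2(9n+96)}{(n+2)(n+4)(n+6)}.$$
Thus the mean of $F$ tends to 3 and its variance tends to 0. Since $t\ge8$, the design gives $F$ the same mean and variance. By Chebyshev's inequality, for large $n$ at least half of the weight lies on \emph{typical} profiles $u$, namely those with $2\le n\sum u_i^2\le4$.

Fix a typical profile $u$, and let $Y$ be the set of design points with this profile. Put $a_i=u_i-1/n$ and $j=\lfloor k/2\rfloor$. Then
$$\sum a_i=0,\qquad \sum a_iu_i=\|a\|^2\ge1/n.$$
The polynomial $f(x)=(\sum a_ix_i^2)^{2j}$ is non-negative, has degree at most $t$, and equals $\|a\|^{4j}$ on $Y$. If $g$ is a standard Gaussian vector, then
$$\int f\,d\sigma=\frac{\mathbb E\big(\sum a_i(g_i^2-1)\big)^{2j}}{\mathbb E\|g\|^{4j}}=O\big(\|a\|^{2j}n^{-2j}\big).$$
Here we used that, in the expansion of the numerator, only terms in which every index occurs at least twice survive. As all weights are positive, the total weight of $Y$ is $O(\|a\|^{-2j}n^{-2j})=O(n^{-j})$. Hence the number of typical profiles is at least a constant times $n^j$.

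Finally, $\sum u_i=1$ and $\sum u_i^2\le4/n$, so a typical profile has at least $n/4$ non-zero entries. Consider the products $\prod_{i\in I}x_i$, where $I$ runs over the $k$-element subsets of the support of $u$. They are non-zero on $Y$. Because the design is balanced, they are pairwise orthogonal on $Y$ with respect to $w$. Therefore $|Y|\ge\binom{\lceil n/4\rceil}{k}$, and the theorem follows. \qed

\emph{Remarks.} By Theorem \ref{main}, for odd $t=o(n)$ no argument that is valid for real weights can improve the Fisher-type bound by a constant factor. Theorem \ref{almost} imposes a further restriction for fixed $t$. Any proof that $P(n,t)/n^k$ is unbounded must fail once negative weight of total size $O(1/n)$ is admitted. In the other direction, Theorem \ref{balanced} shows that positive designs of order $n^k$ with $t\ge8$, if they exist, cannot be obtained by thinning the signs in orbits of the hyperoctahedral group with orthogonal arrays of strength $2k$.

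\end{document}
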